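\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{lem}{Lemma}
\newtheorem{definition}[lem]{Definition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{THM}{Theorem}
\newtheorem*{EL}{Easton's Lemma}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\Card}{\mathrm{Card}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pw}{\mathcal{P}}
\newcommand{\uhr}{\mathord{\upharpoonright}}

\begin{document}

\begin{center}
\Large\bfseries A short proof of the Easton-like theorem\\
for set theory without Choice
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\bfseries Abstract\end{center}
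\begin{quote}\small
Fernengel and Koepke proved that in $ZF$ the surjective size $\theta(\kappa)$
of $\pw(\kappa)$ can be prescribed at all infinite cardinals at once, subject
only to monotonicity and $\theta(\kappa)\geq\kappa^{++}$. We give a short
proof. The forcing is a finite-support product of $\omega$ copies of an Easton
product, each of which also chooses ordinal ``colors''. A single permutation
argument yields the $ZF$ axioms, the preservation of cardinals, and the upper
bound for $\theta$. With $\omega_1$ copies, the same proof gives a version
with Dependent Choice for all uncountable cardinals.
\end{quote}

\paragraph{Introduction.}
By Easton's theorem \cite{Easton}, $ZFC$ says very little about $2^\kappa$ for
regular $\kappa$. The theorems of Silver \cite{Silver} and Shelah
\cite{Shelah} show that it says a good deal for singular $\kappa$. Without the
Axiom of Choice, one can measure power sets by
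\[
\theta(\kappa):=\sup\{\alpha\in\Ord\mid
\pw(\kappa)\text{ can be mapped onto }\alpha\},
\]
and then the difference disappears. Gitik and Koepke \cite{GK} made
$\theta(\aleph_\omega)$ arbitrarily large while keeping $GCH$ below
$\aleph_\omega$, using no large cardinals. Fernengel and Koepke obtained the
following global result, which was announced in \cite{FK13} and proved in
\cite{FK16}; see also \cite{Fe}. Here $\Card$ is the class of infinite
cardinals.

\begin{THM}[Fernengel--Koepke]
Suppose that $V\vDash ZFC+GCH$, and that $F:\Card\to\Card$ is a class function
of $V$ satisfying
\begin{itemize}
\item $F(\kappa)\geq\kappa^{++}$ for every $\kappa$,
\item $F(\kappa)\leq F(\lambda)$ whenever $\kappa\leq\lambda$.
\end{itemize}
Then $V$ has an extension $N\vDash ZF$ with the same cardinals in which
$\theta(\kappa)=F(\kappa)$ for every $\kappa\in\Card$.
\end{THM}

The proof in \cite{FK16} combines a forcing on generic trees with a second
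forcing for successor cardinals, on which only partial automorphisms act. Its
longest part is the bound $\theta^N(\kappa)\leq F(\kappa)$. There a supposed
surjection is first restricted to indices below some $\beta<F(\kappa)$, and
then captured by a specially built quotient of the tree forcing.

We use a different model, which needs none of these devices. Picture $\omega$
columns, each holding a Cohen subset of every regular cardinal. A subset of
$\kappa$ is obtained by picking a column at each regular $\lambda\leq\kappa$,
in an eventually constant way. For every $\beta<F(\kappa)$ we color the columns
generically with the ordinals below $\beta$, and give such a subset the color
of its eventual column. This maps $\pw(\kappa)$ onto $\beta$. A permutation of
the columns that acts only above $\kappa$, on Cohen sets and colorings alike,
preserves these maps. As a result, a function from $\pw(\kappa)$ to the
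ordinals depends only on finitely many columns and on a forcing of size less
than $F(\kappa)$, which gives the upper bound.

Several ingredients come from earlier work. The general plan is that of
\cite{FK16}: take a symmetric class extension, verify $ZF$ by homogeneity, and
capture sets of ordinals in models of $GCH$. Assembling subsets of a singular
cardinal from a common stock of Cohen sets, and keeping track only of their
equivalence classes, is the idea of \cite{GK}. The columns are permuted as in
Cohen's first model. Karagila and Schlicht \cite{KS}, building on Monro
\cite{Monro}, showed that the set of Cohen reals of that model can be mapped
generically onto any ordinal without adding sets of ordinals, and our
colorings are modeled on theirs. What we add is the rule that ties a coloring
at $\kappa$ to the tail of the Cohen sets up to $\kappa$
(Definition~\ref{def:sym}). Apart from the basic theory of forcing, the only
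result we quote is Easton's Lemma.

Section~1 recalls what we need about Easton products. The forcing is defined in
Section~2. Section~3 introduces the symmetric names and contains the
permutation argument. In Section~4 we show that $N$ preserves cardinals and
satisfies $ZF$, and in Section~5 we compute $\theta^N$. Section~6 treats
Dependent Choice.

\section{Basic Notation and Facts about Easton Products.}

As usual, we regard $V$ as a countable transitive model. The class $F$ may
occur in its axiom schemes, and generic filters meet all dense classes
definable over $\langle V,\in,F\rangle$. Cardinal arithmetic refers to $V$
unless we say otherwise. We write $\Reg$ for the class of infinite regular
cardinals, and $\Reg_\kappa:=\{\lambda\in\Reg\mid\lambda\leq\kappa\}$.

\begin{EL}[{\cite[Lemma 15.19]{Jech}}]
Let $\lambda$ be regular, let $\mathbb{Q}$ be a forcing of size at most
$\lambda$, and let $\TT$ be a ${\leq}\lambda$-closed set forcing. Every
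function $\lambda\to V$ in a generic extension by $\mathbb{Q}\times\TT$ lies
in the corresponding extension by $\mathbb{Q}$.
\end{EL}

For $n<\omega$ and $\kappa\in\Card$, let $\EE(n,\kappa)$ be the Easton product
that adds $n$ Cohen subsets to each $\lambda\in\Reg_\kappa$. Its conditions
are the partial functions $p$ on $\Reg_\kappa\times n$ with
$p(\lambda,m)\in 2^{<\lambda}$ and
\begin{equation}\label{easton}
|\{(\lambda,m)\in\dom p\mid\lambda\in\Reg\cap\gamma\}|<\gamma
\quad\text{for all }\gamma\in\Reg,
\end{equation}
ordered by coordinatewise extension. Note that
$|\EE(n,\kappa)|\leq\kappa^\kappa=\kappa^+$. The next lemma is standard.

\begin{lem}\label{lem:easton}
Let $\nu$ be regular and let $H$ be generic on $\EE(n,\nu)$. For
$\kappa\leq\nu$, put $W_\kappa:=V[H\cap\EE(n,\kappa)]$.
\begin{enumerate}
\item[(a)] If $\lambda\leq\nu$ is regular, then
$\EE(n,\nu)\cong\EE(n,\lambda)\times\TT$, where $|\EE(n,\lambda)|\leq\lambda$
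and $\TT$ is ${\leq}\lambda$-closed.
\item[(b)] $V[H]$ has the same cofinalities and cardinals as $V$.
\item[(c)] For every infinite cardinal $\kappa\leq\nu$, the set
$\pw(\kappa)\cap V[H]$ belongs to $W_\kappa$ and has size $\kappa^+$ there.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A condition in $\EE(n,\lambda)$ has fewer than $\lambda$ entries, and
$\lambda^{<\lambda}=\lambda$. Let $\TT$ be the part above $\lambda$. In $\TT$,
the coordinatewise union of a descending sequence of length at most $\lambda$
is a condition.

(b) Suppose that a regular cardinal $\rho$ acquires cofinality $\lambda<\rho$.
Then $\lambda$ is regular in $V$. By (a) and Easton's Lemma, a cofinal map
$\lambda\to\rho$ lies in $W_{\min(\lambda,\nu)}$. This is an extension by a
forcing of size less than $\rho$, a contradiction.

(c) Let $\mu:=\cf\kappa$. Let $X$ be the set of all nice
$\EE(n,\lambda)$-names for subsets of $\lambda$, for $\lambda\in\Reg_\kappa$.
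Then $|X|\leq\kappa^+$. If $x\subseteq\kappa$ is in $V[H]$, then by Easton's
Lemma each $x\cap\lambda$ with $\lambda\in\Reg_\kappa$ has a name in $X$.
Hence $x=\bigcup_{j<\mu}t(j)^H$ for some $t:\mu\to X$ in $V[H]$. By Easton's
Lemma again, $t\in W_\mu$. Each such $t$ is determined by a partial function
$\mu\times\EE(n,\mu)\to X$ in $V$, so in $W_\mu$ there are at most
$(\kappa^+)^\mu=\kappa^+$ of them. The map $t\mapsto\bigcup_{j<\mu}t(j)^H$
belongs to $W_\kappa$, and the claim follows.
\end{proof}

\section{The forcing.}

A \emph{label} is a pair $\ell=(\kappa,\beta)$ with $\kappa\in\Card$ and
$0<\beta<F(\kappa)$. Its \emph{level} is $\kappa$. The level of a regular
cardinal is that cardinal itself. Let $I$ be the class of all regular cardinals
and all labels, and let $I_\kappa$ be the set of members of $I$ of level at
most $\kappa$. In particular, $I_0=\emptyset$. We call $I\times\{m\}$ the
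$m$-th \emph{column}.

\begin{definition}
A condition in $\PP$ is a set function $p$ with $\dom p\subseteq I\times k$ for
some $k<\omega$, which satisfies \eqref{easton} and has values
\begin{itemize}
\item $p(\lambda,m)\in 2^{<\lambda}$ for regular cardinals $\lambda$,
\item $p(\ell,m)\in\beta$ for labels $\ell=(\kappa,\beta)$.
\end{itemize}
We let $q\leq p$ if $\dom q\supseteq\dom p$, and
$q(\lambda,m)\supseteq p(\lambda,m)$ and $q(\ell,m)=p(\ell,m)$ wherever $p$ is
defined. The largest condition is $1:=\emptyset$.
\end{definition}

For $D\subseteq I\times\omega$, let $\PP\uhr D$ consist of the conditions with
domain contained in $D$. Then $\PP$ is the product of $\PP\uhr D$ and the
restriction of $\PP$ to the complement of $D$. Fix a generic filter $G$ on
$\PP$. For every set $D$ in $V$, the filter $G\uhr D:=G\cap(\PP\uhr D)$ is
generic on $\PP\uhr D$. For a set $J\subseteq I$ and $\kappa\in\Card$, we
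abbreviate
\[
\PP^J:=\PP\uhr(J\times\omega),\qquad G^J:=G\uhr(J\times\omega),\qquad
\PP_\kappa:=\PP^{I_\kappa},\qquad G_\kappa:=G^{I_\kappa}.
\]
Every $\PP$-name is a $\PP_\kappa$-name for some $\kappa$, so $V[G]$ is the
union of the $ZFC$-models $V[G_\kappa]$.

The filter $G$ determines functions $g_{\lambda,m}:\lambda\to2$ and
\emph{colors} $c_{\ell,m}$. Every condition leaves some column untouched and
leaves each $g_{\lambda,m}$ incomplete. So, by density:
\begin{itemize}
\item for each $\lambda\in\Reg$, the functions $g_{\lambda,m}$ are pairwise
distinct;
\item for each label $\ell=(\kappa,\beta)$, every ordinal below $\beta$ is of
the form $c_{\ell,m}$.
\end{itemize}
Thus all cardinals are collapsed in $V[G]$. Finitely many columns, however, are
harmless. Densely many conditions specify all colors $c_{\ell,m}$ with
$\ell\in I_\nu$ and $m<n$, so this family of colors lies in $V$. Therefore
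\[
W(n,\nu):=V[G\uhr(I_\nu\times n)]=V[G\uhr(\Reg_\nu\times n)]
\]
is a generic extension by $\EE(n,\nu)$.

\section{Symmetric names.}

Let $A$ be the group of all families $\pi=(\pi_i\mid i\in I)$ in $V$ of
permutations of $\omega$ such that
\begin{itemize}
\item for some $k<\omega$, all $\pi_i$ are the identity outside $k$, and
\item $i\mapsto\pi_i$ is constant outside a set.
\end{itemize}
The second clause only serves to code each $\pi$ by a set. The group acts on
$\PP$, and on each $\PP_\kappa$, by
\[
(\pi p)(i,\pi_i(m)):=p(i,m).
\]
It acts on names in the usual way.

\begin{definition}\label{def:sym}
We say that $\pi\in A$ \emph{respects} the label $\ell=(\kappa,\beta)$ if
$\pi_\lambda=\pi_\ell$ for all $\lambda$ in some nonempty final segment of
$\Reg_\kappa$. For $n<\omega$ and a finite set $L$ of labels, let $A(n,L)$ be
the subgroup of all $\pi\in A$ such that
\begin{itemize}
\item every $\pi_i$ is the identity on $n$, and
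\item $\pi$ respects every $\ell\in L$.
\end{itemize}
A name has \emph{support} $(n,L)$ if it is fixed by all of $A(n,L)$.
Recursively, $\dot x\in\HS$ if $\dot x$ has a support and
$\dom\dot x\subseteq\HS$. Our model is
\[
N:=\{\dot x^G\mid\dot x\in\HS\}.
\]
\end{definition}

The class $N$ is transitive and contains $V$. Finitely many names in $\HS$
always have a common support. Suppose that $\dot x$ has support $(n,L)$, and
that $\rho\in A$ moves only columns below $k$, where $k\geq n$. Then $\rho$
commutes with every member of $A(k,L)$, so $\rho\dot x$ has support $(k,L)$.
Hence $A$ permutes $\HS$. It follows that for $\nu\in\Card$ the name
\[
\dot N_\nu:=\{(\dot x,1)\mid\dot x\in\HS
\text{ is a $\PP_\nu$-name of name rank}<\nu\}
\]
has support $(0,\emptyset)$. The values $N_\nu$ of these names are transitive
elements of $N$, and they form an increasing chain with union $N$.

In the formulas of our forcing language, \emph{quantifiers range over $N$,
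while parameters may come from all of $V[G]$}. An atomic formula about
$\PP_\kappa$-names is forced by $p$ if it is forced by
$p\uhr(I_\kappa\times\omega)$ in the set forcing $\PP_\kappa$. This does not
depend on $\kappa$, because $\PP_\kappa$ is a factor of every later $\PP_\nu$.
Further, $p\Vdash\varphi\wedge\psi$ if $p$ forces both formulas;
$p\Vdash\neg\varphi$ if no $q\leq p$ forces $\varphi$; and
$p\Vdash\forall x\,\varphi(x)$ if $p\Vdash\varphi(\dot x)$ for all
$\dot x\in\HS$. For each formula this relation is definable in $V$, and the
usual inductions give:
\begin{itemize}
\item $\varphi(\dot x^G,\ldots)$ holds iff some $p\in G$ forces
$\varphi(\dot x,\ldots)$;
\item $p\Vdash\varphi$ iff no $q\leq p$ forces $\neg\varphi$;
\item $p\Vdash\varphi(\dot x,\ldots)$ iff
$\pi p\Vdash\varphi(\pi\dot x,\ldots)$, for $\pi\in A$.
\end{itemize}
Indeed, the atomic cases are facts about the set forcings $\PP_\kappa$. The
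induction steps use only that $G$ meets the definable dense classes and that
$A$ permutes $\HS$. (See \cite{HPS} for a general theory of such class
systems.)

Call a set $J\subseteq I$ \emph{suitable for $L$} if there is
$\kappa\in\Card\cup\{0\}$ with
\[
(\Reg\cup L)\cap I_\kappa\ \subseteq\ J\ \subseteq\ I_\kappa .
\]
For example, $\emptyset$ and all the sets $I_\kappa$ are suitable for every
$L$. Here is the permutation argument.

\begin{lem}[Homogeneity Lemma]\label{lem:hom}
Let $J$ be suitable for $L$, and put $D:=(J\times\omega)\cup(I\times n)$.
Suppose that every name in $\varphi$ is a $\PP^J$-name or has support $(n,L)$.
If $p\Vdash\varphi$, then $p\uhr D\Vdash\varphi$.
\end{lem}

\begin{proof}
Let $q\leq p\uhr D$. We show that $q$ does not force $\neg\varphi$. Take
$k\geq n$ with $\dom p\cup\dom q\subseteq I\times k$. Let $\sigma$ exchange the
interval $[n,k)$ with the interval of the same length that starts at $k$.
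Define $\pi\in A$ by
\[
\pi_i:=\mathrm{id}\ \text{ for } i\in J,\qquad
\pi_i:=\sigma\ \text{ for } i\notin J.
\]
Clearly $\pi$ fixes all $\PP^J$-names. To see that $\pi\in A(n,L)$, let
$\kappa$ witness the suitability of $J$, and let $\ell\in L$ have level
$\kappa'$. If $\kappa'\leq\kappa$, then $\pi$ is the identity at $\ell$ and on
all of $\Reg_{\kappa'}$. If $\kappa'>\kappa$, then $\pi$ equals $\sigma$ at
$\ell$ and on the nonempty final segment $\Reg_{\kappa'}\setminus\Reg_\kappa$.
In both cases $\pi$ respects $\ell$.

So $\pi$ fixes every name in $\varphi$, and $\pi p\Vdash\varphi$. On $D$, the
condition $\pi p$ agrees with $p$. The rest of its domain lies in columns
$\geq k$, which $q$ does not use. Hence $\pi p$ is compatible with $q$.
\end{proof}

Taking $J=I_\kappa$ and $(n,L)=(0,\emptyset)$, we obtain:
\begin{itemize}
\item[$(*)$] If every name in a true formula $\varphi$ is a $\PP_\kappa$-name
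or one of the $\dot N_\nu$, then $\varphi$ is forced by a condition in
$G_\kappa$.
\end{itemize}

\section{The symmetric submodel.}

\begin{lem}[Approximation Lemma]\label{lem:approx}
Let $b\in N$ have a name with support $(n,L)$. Suppose that $J$ is suitable for
$L$ and that $b\subseteq a$ for some $a\in V[G^J]$. Then for all sufficiently
large regular $\nu$, both $b$ and $G^J$ belong to
\[
M:=W(n,\nu)\big[\,G\uhr(J\times(\omega\setminus n))\,\big].
\]
\end{lem}

\begin{proof}
Let $\dot b$ be the given name, and let $\dot a$ be a $\PP^J$-name for $a$.
Take $\nu$ so large that $J\subseteq I_\nu$ and $\dot b$ is a $\PP_\nu$-name.
With $D:=(J\times\omega)\cup(I_\nu\times n)$ we have $M=V[G\uhr D]$, so
$G^J\in M$. If $\dot x\in\dom\dot a$ and $\dot x^G\in b$, then some
$p\in G_\nu$ forces $\dot x\in\dot b$. By Lemma~\ref{lem:hom}, so does
$p\uhr D$. Therefore
\[
b=\{\dot x^{G^J}\mid\dot x\in\dom\dot a\text{ and some }
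p\in G\uhr D\text{ forces }\dot x\in\dot b\}\in M.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:card}
If $b\in N$ is a subset of a set in $V$, then there is $n$ such that
$b\in W(n,\nu)$ for all sufficiently large regular $\nu$. Consequently, $N$ has
the same cardinals and cofinalities as $V$.
\end{cor}

\begin{proof}
Take $J=\emptyset$ in Lemma~\ref{lem:approx}. For the second claim, apply the
first to functions between ordinals and use Lemma~\ref{lem:easton}(b).
\end{proof}

\begin{lem}\label{lem:bound}
Let $a\in V[G]$, and let $\varphi(x,y)$ be a formula with parameters. There is
$\nu$ such that for every $x\in a$, if some $y\in N$ satisfies $\varphi(x,y)$,
then some $y\in N_\nu$ does.
\end{lem}

\begin{proof}
Choose $\PP_\kappa$-names for $a$ and the parameters. In $V$, consider the
pairs $(\dot x,p)\in\dom\dot a\times\PP_\kappa$ for which there is $\mu$ with
\[
p\Vdash\exists y\in\dot N_\mu\ \varphi(\dot x,y).
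\]
Assign to each such pair the least such $\mu$, and let $\nu$ be a cardinal
above all these values. Suppose that $\dot x\in\dom\dot a$ and that
$\varphi(\dot x^G,y)$ holds for some $y\in N$. Then $y$ lies in some $N_\mu$,
so by $(*)$ there is $p\in G_\kappa$ such that $(\dot x,p)$ is one of our
pairs. Hence there is a witness in $N_\nu$.
\end{proof}

\begin{prop}
$N\vDash ZF$.
\end{prop}

\begin{proof}
Extensionality, Foundation and Infinity hold because $N$ is transitive and
contains $\omega$.

\emph{Separation.} Let $a\in N$ and the parameters of $\varphi$ have
$\PP_\kappa$-names in $\HS$ with common support $(n,L)$. Then
\[
\dot b:=\{(\dot x,p)\in\dom\dot a\times\PP_\kappa\mid
p\Vdash\dot x\in\dot a\wedge\varphi(\dot x)\}
\]
has support $(n,L)$, so $\dot b\in\HS$. By $(*)$, its value is
$\{x\in a\mid\varphi(x)\}$.

\emph{Pairing} and \emph{Union} follow by Separation from a large enough
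$N_\nu$. Lemma~\ref{lem:bound} gives Collection, and therefore
\emph{Replacement}.

\emph{Power Set.} Let $a\in N$ have the $\PP_\kappa$-name $\dot a$. Fix a
regular $\mu\geq\kappa$ with $|\PP_\kappa|\leq\mu$ and $|\dom\dot a|\leq\mu$.
We claim that every $b\subseteq a$ in $N$ belongs to $V[G_\mu]$. Apply
Lemma~\ref{lem:approx} to $b$, with $J=I_\kappa$ and $\nu\geq\mu$. By
Lemma~\ref{lem:easton}(a), the resulting model $M$ is a generic extension of
$V$ by
\[
\Big(\EE(n,\mu)\times\PP\uhr(I_\kappa\times(\omega\setminus n))\Big)\times\TT,
\]
where the first factor has size at most $\mu$ and $\TT$ is
${\leq}\mu$-closed. The set
$\{\dot x\in\dom\dot a\mid\dot x^{G_\kappa}\in b\}$ is in $M$. By Easton's
Lemma it is in the extension by the first factor, hence in $V[G_\mu]$. So
$b\in V[G_\mu]$, as claimed.

Now apply Lemma~\ref{lem:bound} to the set $\pw(a)\cap V[G_\mu]$ and the
formula $x=y$. We find that $\pw(a)\cap N$ is contained in some $N_\nu$, so it
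belongs to $N$ by Separation.
\end{proof}

\section{$\theta^N(\kappa)=F(\kappa)$ for all $\kappa$.}

Fix $\kappa\in\Card$.

\begin{prop}\label{prop:lower}
$\theta^N(\kappa)\geq F(\kappa)$.
\end{prop}

\begin{proof}
Let $0<\beta<F(\kappa)$ and $\ell:=(\kappa,\beta)$. A \emph{selector} is a
bounded function $s:\Reg_\kappa\cup\{\ell\}\to\omega$ in $V$ such that
$s(\lambda)=s(\ell)$ for all $\lambda$ in some nonempty final segment of
$\Reg_\kappa$. For a selector $s$, put
\[
x_s:=\{(\lambda,\alpha)\mid\lambda\in\Reg_\kappa,\
g_{\lambda,s(\lambda)}(\alpha)=1\}\subseteq(\kappa+1)\times\kappa,
\qquad c_s:=c_{\ell,s(\ell)}.
\]
These have the names
\begin{align*}
\dot x_s&:=\{((\lambda,\alpha)\check{\ },p)\mid p\in\PP_\kappa,\
\lambda\in\Reg_\kappa,\ p(\lambda,s(\lambda))(\alpha)=1\},\\
\dot c_s&:=\{(\check\alpha,p)\mid p\in\PP_\kappa,\ \alpha<p(\ell,s(\ell))\}.
\end{align*}
If $\pi\in A$ respects $\ell$, then $(\pi s)(i):=\pi_i(s(i))$ defines a
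permutation $s\mapsto\pi s$ of the selectors, and $\pi\dot x_s=\dot x_{\pi s}$
and $\pi\dot c_s=\dot c_{\pi s}$. Hence $\dot x_s$ and $\dot c_s$ have support
$(n,\{\ell\})$ as soon as $n$ exceeds all values of $s$, and the canonical name
for
\[
f:=\{(x_s,c_s)\mid s\text{ is a selector}\}
\]
has support $(0,\{\ell\})$. So $f\in N$.

For each $\lambda$ the functions $g_{\lambda,m}$ are pairwise distinct.
Therefore $x_s$ determines $s\uhr\Reg_\kappa$, and with it $s(\ell)$. Thus $f$
is a function. The constant selectors show that its range is all of $\beta$.
Identifying $(\kappa+1)\times\kappa$ with $\kappa$, and extending $f$ by the
value $0$, we obtain in $N$ a surjection from $\pw(\kappa)$ onto $\beta$.
\end{proof}

\begin{prop}\label{prop:upper}
$\theta^N(\kappa)\leq F(\kappa)$.
\end{prop}

\begin{proof}
It suffices to rule out a surjection $S:\pw^N(\kappa)\to F(\kappa)$ in $N$.
Suppose that $S$ is one, and that it has a name with support $(n,L)$. The set
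\[
J:=\Reg_\kappa\cup(L\cap I_\kappa)
\]
is suitable for $L$. Each of the finitely many labels $(\kappa',\beta)\in J$
satisfies $\beta<F(\kappa')\leq F(\kappa)$. The size of $\PP^J$ is at most the
maximum of $\kappa^+$ and these $\beta$, so $|\PP^J|<F(\kappa)$.

By Corollary~\ref{cor:card} and Lemma~\ref{lem:easton}(c),
\[
\pw^N(\kappa)\ \subseteq\
Y:=\bigcup_{k<\omega}\big(\pw(\kappa)\cap W(k,\kappa)\big).
\]
This union is formed inside the $ZFC$-model $V[G^J]$. By
Lemma~\ref{lem:easton}(c), each of its terms is an image of the ordinal
$\kappa^+$ there, and hence so is $Y$.

Since $S\subseteq Y\times F(\kappa)\in V[G^J]$, Lemma~\ref{lem:approx} gives a
model $M\supseteq V[G^J]$ with $S\in M$. So in $M$, the ordinal $\kappa^+$ can
be mapped onto $F(\kappa)$. But $M$ arises from the cardinal-preserving
extension $W(n,\nu)$ by a forcing of size at most $|\PP^J|<F(\kappa)$. Hence
$F(\kappa)$ is a cardinal in $M$. As $\kappa^+<F(\kappa)$, this is a
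contradiction.
\end{proof}

This completes the proof of the Theorem.

\section{Discussion and Remarks.}

In \cite[Section 6]{FK16}, Fernengel and Koepke raise the question of a similar
construction that retains $DC$, and explain why their trees obstruct it. In
\cite{FK18} they use a different forcing to prescribe $\theta$ on a \emph{set}
of uncountable cardinals in a model of $ZF+DC$. They also show that, for such a
cardinal- and cofinality-preserving extension, the two extra hypotheses below
are necessary. Our construction handles all uncountable cardinals at once.

\begin{prop}
Let $V$ and $F$ be as in the Theorem. Suppose that for uncountable $\kappa$,
the cardinal $F(\kappa)$ neither has cofinality $\omega$ nor is the successor
of a cardinal of cofinality $\omega$. Then $V$ has an extension
$N\vDash ZF+DC$ with the same cardinals and cofinalities in which
$\theta(\kappa)=F(\kappa)$ for all uncountable $\kappa$.
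\end{prop}

\begin{proof}
Repeat Sections 1--5, omitting $\omega$ from $\Card$ and $\Reg$ and using
$\omega_1$ columns. Thus $m,n,k$ now range over countable ordinals, and
selectors are bounded functions into $\omega_1$. Allow the sets $L$ to be
countable. Then every $\PP\uhr D$ is countably closed, and countably many names
in $\HS$ have a common support. Only two proofs need an addition.

In Lemma~\ref{lem:easton}, part (a) is unchanged, because
$n<\omega_1\leq\lambda$. In the case $\lambda=\omega$ of (b) and the case
$\mu=\omega$ of (c), countable closure puts the function in question into $V$.

In Proposition~\ref{prop:upper}, $Y$ is a union of $\omega_1\leq\kappa$ terms,
and is still an image of $\kappa^+$. The set $J$ has countably many labels
$(\kappa',\beta)$. As $\cf F(\kappa)>\omega$, these $\beta$ are bounded by an
infinite cardinal $\delta<F(\kappa)$, or else have supremum below $\delta^+$
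for such a $\delta$. In either case
$|\PP^J|\leq\kappa^+\cdot\delta^{\aleph_0}$. By $GCH$, we have
$\delta^{\aleph_0}=\delta$ unless $\cf\delta=\omega$, in which case
$\delta^{\aleph_0}=\delta^+\neq F(\kappa)$. So again $|\PP^J|<F(\kappa)$.

Finally, $DC$ follows by the usual closure argument (cf.\ \cite{Karagila}). Let
$R\in N$ be a relation on a nonempty set $a\in N$ in which every point has an
$R$-successor. Let $\dot a\in\HS$ be a name for $a$, and take $\kappa$ such
that $R\in V[G_\kappa]$ and $\dot a$ is a $\PP_\kappa$-name. In $V[G_\kappa]$,
choose names $\dot x_j\in\dom\dot a$ for $j<\omega$ whose values form an
$R$-chain in $a$. By countable closure, $(\dot x_j\mid j<\omega)\in V$. These
names have a common support, so the canonical name for the chain is in $\HS$.
\end{proof}

\end{document}
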